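# Chaos outside the invariant torus in the Hamiltonian Topaj–Pikovsky lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Hamiltonian oscillator lattice that carries the Topaj–Pikovsky phase model on an invariant torus. Kruglov and Kuznetsov conjectured that three such oscillators have chaotic trajectories outside the torus when the coupling exceeds the locking threshold $\varepsilon=1$. We prove this for every $\varepsilon>1$. Each small nonzero energy level $E$ contains a horseshoe and has topological entropy at least $c/|\ln|E||$, and there is no additional analytic integral. We also prove chaos outside the torus for any number $N\ge3$ of oscillators, provided the on-site nonlinearity is strong and the coupling exceeds an explicit value. For odd $N$ this value is exactly the locking threshold.

## 1. Introduction

The Topaj–Pikovsky model [1] is a chain of $N$ phase oscillators with free ends and equally spaced frequencies. Its phase differences $\psi_j=\phi_{j+1}-\phi_j$ obey
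$$
\dot\psi_j=1+\varepsilon(\sin\psi_{j-1}-2\sin\psi_j+\sin\psi_{j+1}),\qquad \psi_0=\psi_N=0. \tag{1}
$$
The involution $\psi_j\mapsto\pi-\psi_{N-j}$ reverses time. For $N=4$, computations show both nearly conservative chaos and mixed dynamics [1, 2].

Witthaut and Timme [3] realized phase models of this kind on invariant tori of Hamiltonian systems, and observed irregular bursts of the actions near these tori. Kruglov and Kuznetsov [4] extended the involution to the Hamiltonian lattice containing (1) and explored the cases $N=3,4$ numerically. For $N=3$ they predicted chaos outside the torus at $\varepsilon>1$, but did not demonstrate it. To our knowledge, chaos has not been proved in this lattice for any $N$.

Chaos near Hamiltonian saddles with real eigenvalues was established by Turaev and Shilnikov [5], Bolotin and Rabinowitz [6], and Berti and Bolle [7]. Those results rely on transverse or isolated connections, or on a convex Lagrangian. In the case of the conjecture the Hamiltonian is not convex, and symmetry forces the connections between the locked states to come in continuous families.

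Our purpose is to prove the conjecture and a counterpart for longer lattices. Section 2 describes the model. Section 3 treats three oscillators through a singular limit of the return map. It uses jumps of an adiabatic invariant at a separatrix, a mechanism known from Neishtadt's work [8], and topological horseshoes in the manner of Kennedy and Yorke [9]. Section 4 treats arbitrary $N$ by constrained minimization, a method that goes back to Mather [10] and is used in [6].

## 2. Hamiltonian lattice model

In terms of populations $I_j$ and phases $\phi_j$, the Hamiltonian of [4] is
$$
H=\sum_{j=1}^N\Big(\omega_jI_j+\frac\beta2I_j^2\Big)-2\varepsilon\sum_{j=1}^{N-1}\sqrt{I_jI_{j+1}}\,(I_{j+1}-I_j)\sin\psi_j,\qquad \omega_{j+1}-\omega_j=1. \tag{2}
$$
Put $z_j=\sqrt{I_j}\,e^{i(\phi_j-j\pi/2)}$. Then $\sqrt{I_jI_{j+1}}\sin\psi_j=\operatorname{Re}(z_{j+1}\bar z_j)$, so $H$ is a polynomial, and $\dot z_j=i\,\partial H/\partial\bar z_j$. We fix $\sum I_j=N/2$ and factor out the common phase. This gives an analytic Hamiltonian flow $\Phi^t$ on $\mathbb{CP}^{N-1}$.

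The torus $\mathcal T=\{I_j=1/2\}$ is invariant and carries the flow (1). We subtract a constant so that $H=0$ on $\mathcal T$. **Every nonzero energy level is then disjoint from $\mathcal T$.**

Let $A$ be the tridiagonal matrix of size $N-1$ with diagonal entries $2$ and adjacent entries $-1$. Set
$$
b_j=\tfrac12j(N-j),\qquad v_j=\varepsilon\sin\psi_j-b_j .
$$
Equation (1) reads $\dot\psi=-Av$. It has equilibria exactly when $\varepsilon\ge\varepsilon_c=\frac12\lfloor N^2/4\rfloor$, the locking threshold. With the conjugate momenta $p_j=\sum_{i>j}(I_i-\frac12)$,
$$
H=-p\cdot Av+\frac\beta2\,p\cdot Ap+O(|p|^2), \tag{3}
$$
where the remainder does not depend on $\beta$.

For $N=3$ and $\beta=0$ we use two involutions,
$$
R(z_1,z_2,z_3)=(z_3,z_2,z_1),\qquad \sigma(z_1,z_2,z_3)=(\bar z_3,\bar z_2,\bar z_1).
$$
Both change the sign of $H$. The first is the involution of [4]. It is the cotangent lift of its restriction to $\mathcal T$, and it reverses time. The second is antisymplectic and commutes with the flow.

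## 3. Results for three oscillators

Throughout this section $N=3$, $\beta=0$ and $\omega=(-1,0,1)$, as in [4].

**Theorem 1.** *For every $\varepsilon>1$ there are $E_0,c>0$ such that, whenever $0<|E|<E_0$,*
$$
h_{\rm top}\big(\Phi|_{H=E}\big)\ge \frac{c}{|\ln|E||}.
$$
*Each of these levels contains a hyperbolic periodic orbit with a transverse homoclinic orbit, and hence a horseshoe. Every real-analytic first integral on $\mathbb{CP}^2$ is functionally dependent on $H$.*

### 3.1. Symmetric trajectories

The surface $\mathcal F=\{z_1=z_3\}$ is fixed by $R$, so it lies in $\{H=0\}$. At its points $DR$ reverses the velocity vector. Hence, away from equilibria, **$\mathcal F$ is a local cross-section of the level $H=0$.**

A trajectory that meets $\mathcal F$ at times $t_1<t_2$ has period $2(t_2-t_1)$, by reversibility. Thus every recurrent trajectory through $\mathcal F$ is periodic or stationary. Local results of this type for symplectic reversing involutions appear in [11].

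The three-oscillator portraits in [4] use initial conditions on $\mathcal F$. Such initial conditions cannot lie on a recurrent chaotic trajectory, whatever the coupling.

### 3.2. Connections on and off the torus

Fix $\varepsilon>1$, and put $a=\arccos(1/\varepsilon)$ and $\mu=\sqrt{\varepsilon^2-1}$. With $\psi_{1,2}=\pi/2+X\pm Y$, system (1) becomes
$$
\dot X=1-\varepsilon\cos X\cos Y,\qquad \dot Y=3\varepsilon\sin X\sin Y .
$$
Here $(X,Y)\sim(X+\pi,Y\pm\pi)$, $R(X,Y)=(-X,Y)$ and $\sigma(X,Y)=(X,-Y)$. The equilibria are:

- the source $O_+=(a,0)$, with eigenvalues $\mu$ along $X$ and $3\mu$ along $Y$;
- the sink $O_-=RO_+$;
- the saddles $S=(0,a)$ and $\sigma S$, with eigenvalues $\pm\sqrt3\,\mu$.

Along trajectories in the strip $0<Y<\pi$, the function $g=\varepsilon\cos X$ satisfies the linear equation $dg/dY=(g\cos Y-1)/(3\sin Y)$. Its solutions are
$$
g_K(Y)=\cos Y+\sin^{1/3}Y\Big(K+\frac23\int_0^Y\sin^{2/3}y\,dy\Big). \tag{4}
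$$
So $\varepsilon\cos X=g_K(Y)$ defines an analytic, $R$-invariant first integral $K$ in the strip. Let $K_0=K(S)$.

**Lemma 1.** *Both stable separatrices $L_0,L_1$ of $S$ in $\mathcal T$ leave $O_+$ tangent to the $X$ direction. The trajectories that leave $O_+$ with $Y>0$ and $K>K_0$ cross $\mathcal F$ and end at $O_-$.*

*Proof.* We have $g_0(a)\le\cos a+\frac23a\sin a<\cos a+\tan a\sin a=\varepsilon$. Hence $K_0>0$, and $g_{K_0}>-1$ on $(0,\pi)$.

At a critical point of $g=g_{K_0}$ we have $g\cos Y=1$ and $g''=-g/3$. Since $g>-1$, every critical point has $g>0$ and is a strict maximum. So $Y=a$ is the only one: $g$ increases from $1$ to $\varepsilon$ on $(0,a)$ and decreases to $-1$ on $(a,\pi)$.

In the square $0<X,Y<\pi$ we have $\dot Y>0$. The first part of the graph is therefore a trajectory $L_0$ from $O_+$ to $S$. The second runs from $S$ to $(\pi-a,\pi)\sim O_-$, and we let $L_1$ be its image under $R$. The bracket in (4) is positive at both $Y=0$ and $Y=\pi$, which gives the tangencies.

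If $K>K_0$, then $g_K$ reaches $\varepsilon$ at some $Y<a$. The trajectory crosses $X=0$ there, and by reversibility it ends at $O_-$. ∎

The integral $K$ has a nondegenerate saddle at $S$, and the two sectors $K>K_0$ contain the line $X=0$. This determines how $R$ acts on trajectories near the separatrices:

> **(S)** A trajectory leaving $O_+$ near $L_i$ with $K>K_0$ is mapped by $R$ to itself. One with $K<K_0$ is mapped to the trajectory near $L_{1-i}$ with the same $K$.

In (S), $K$ is evaluated during the passage near $S$.

In the invariant surface $\operatorname{Fix}\sigma$, the point $O_+$ is a saddle with eigenvalues $\mu$ and $-3\mu$. Let $\Gamma_\pm$ be its stable separatrices in that surface. They lie outside $\mathcal T$.

**Lemma 2.** *Both $\Gamma_+$ and $\Gamma_-$ cross $\mathcal F$. Hence they run from $O_-$ to $O_+$.*

*Proof.* On $\operatorname{Fix}\sigma$ write $z_3=\bar z_1=x+iy$ and $z_2=r\in\mathbb R$, so that $r^2+2x^2+2y^2=3/2$. Put $u=r^2-x^2-y^2=\frac34(2r^2-1)$ and $w=1-2\varepsilon rx$. The equations are
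$$
\dot r=-2\varepsilon uy,\qquad \dot x=-wy,\qquad \dot y=V:=wx+\varepsilon ur .
$$
At $O_+$ we have $r=1/\sqrt2$ and $x,y>0$. The curve $y=0$ lies in $\mathcal F$.

Follow $\Gamma_\pm$ backwards, using the time $d\theta=-y\,dt$. Then $r'=2\varepsilon u$ and $x'=1-2\varepsilon rx$. On one branch this planar system makes $r$ grow without bound. On the other, $r$ decreases towards $-1/\sqrt2$, while $x$ stays positive and $x'\ge1$ once $r\le0$. In both cases $y^2=\frac34-\frac12r^2-x^2$ has a first zero at finite $\theta$.

It remains to show that this point is not an equilibrium. Suppose that $y=V=0$ there. Then $x+\varepsilon r(r^2-3x^2)=0$, so $xr\ne0$, and $\zeta=x/r$ satisfies
$$
\varepsilon=\frac{2\zeta(1+2\zeta^2)}{3(3\zeta^2-1)}=1+\frac{(\zeta-1)(4\zeta^2-5\zeta-3)}{3(3\zeta^2-1)}.
$$
Since $\varepsilon>1$, this excludes $1\le\zeta^2\le2$. Differentiating $V$ and using $wx=-\varepsilon ur$, we find
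$$
V'=\varepsilon^2r^4\zeta^{-2}(1-\zeta^2)(1+9\zeta^2-6\zeta^4)>0 .
$$
But $(y^2)'=-2V$, so $y^2$ would have a strict local maximum at its first zero. This is impossible. ∎

### 3.3. The return map at small energy

**Local coordinates.** Near $O_+$ there are analytic canonical coordinates $(q,p)$ with $\mathcal T=\{p=0\}$, $\sigma(q,p)=(q_1,-q_2,-p_1,p_2)$ and
$$
H=\mu q_1p_1+3\mu q_2p_2+G,\qquad |G|\le C\big(|q_2||q||p|^2+|p_1||q|^2|p|\big) \tag{5}
$$
in a complex neighbourhood.

To construct them, start with $(X-a,Y)$ and the conjugate momenta. The stable manifold is a $\sigma$-invariant Lagrangian graph over the $p$-plane, so a canonical shift of $q$ makes it $\{q=0\}$. On each of the planes $p=0$ and $q=0$ the flow is a node with eigenvalue ratio $1:3$. The only resonant terms are $q_1^3\partial_{q_2}$ and $p_1^3\partial_{p_2}$, and $\sigma$ forbids both. By the Poincaré–Dulac theorem both nodes can be linearized analytically, and equivariantly after averaging over $\sigma$.

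Lift these two linearizations in turn to canonical transformations. The second lift is the identity on $\mathcal T$, so now $G=O(|q|^2|p|^2)$. Since $G\circ\sigma=-G$, every monomial of $G$ contains $q_2$ or $p_1$. This proves (5).

**Labels of trajectories.** Extend $q_1,q_2$ to the unstable manifold of $O_+$ in $\mathcal T$ by $\dot q_1=\mu q_1$ and $\dot q_2=3\mu q_2$. A trajectory with $q_1\neq0$ is labelled by $k=q_2/q_1^3$ and by the sign of $q_1$. We suppress the sign in the notation.

Rescale the coordinates so that $q_1>0$ and $k=1$ on $L_0$. Letting $Y\to0$ in (4) gives $k=(K_0/K)^3$ for $Y>0$, $K>0$. By Lemma 1 and the symmetry $\sigma$, all trajectories with $q_1>0$ and $|k|<1$ are $R$-symmetric. We call this interval of labels the *lens*.

Let $s=\mu^{-1}\ln|q_1|$, so that $\dot s=1$. On trajectories from $O_+$ to $O_-$ with $q_1\ne0$ and $q_1\circ R\ne0$, the functions
$$
\chi=k\circ R,\qquad \tau=s+s\circ R,\qquad U=\tfrac32\mu\tau
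$$
depend only on the label. On the lens, $\chi(k)=k$. Define the map $f:(k,\kappa)\mapsto(\hat k,\hat\kappa)$ by
$$
\hat\kappa=\frac{\kappa+U'(k)}{\chi'(k)},\qquad \hat k=\chi(k)+\frac1{\hat\kappa}, \tag{6}
$$
wherever $\chi$ and $U$ are defined and $\hat\kappa\ne0$. The sign attached to $\hat k$ is that of $q_1\circ R$.

**Lemma 3.** *Fix a compact subset of the domain of $f$ and a sufficiently small $\rho>0$. On the level $E=\frac32\mu\delta^3$ take the local section $\Pi=\{|q_1|=\rho\}$, with coordinates $k=q_2/q_1^3$ and $\kappa=p_2q_1^3/\delta^3$. As $\delta\to0^+$, the return map $f_\delta$ converges to $f$ uniformly on this set. The return time is $\frac2\mu\ln\frac1\delta+O(1)$.*

*Proof.* Put $h=\frac32\mu$. We consider three kinds of passage.

*Along the torus.* With momenta measured in units of $\delta^3$, the flow converges on bounded time intervals to the cotangent lift of (1). The lift preserves the coefficients of the covector
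$$
h\,ds+\kappa\,dk=-h\,d(s\circ R)+\hat\kappa\,d(k\circ R).
$$
So after a bounded time the trajectory reaches a point $Rz'$, where $z'\in\Pi$ has energy $-E$ and coordinates $(\chi(k),\hat\kappa)+o(1)$. It then continues as $R\Phi^{-t}z'$.

*Past the equilibrium.* For times with $e^{-\mu t}\le\rho$ and $\delta e^{\mu t}\le\rho$, substitute
$$
q_1=\delta e^{\mu t}Q_1,\quad q_2=\delta^3e^{3\mu t}Q_2,\quad p_1=\delta^2e^{-\mu t}P_1,\quad p_2=e^{-3\mu t}P_2 .
$$
The variables $(Q,P)$ have Hamiltonian $\delta^{-3}G$. Any prescribed complex ball in $(Q,P)$ lies in the chart if $\rho$ is small. On this ball $|q|=O(\delta e^{\mu t})$ and $|p|=O(e^{-3\mu t})$, so (5) gives $\delta^{-3}G=O(\delta e^{-2\mu t})$. By Cauchy's estimates, $(Q,P)$ changes by $O(\delta)$ during the whole passage. Moreover,
$$
k=Q_2/Q_1^3,\qquad \kappa=P_2Q_1^3,\qquad \delta^{-3}H=\mu(Q_1P_1+3Q_2P_2)+O(\delta). \tag{7}
$$
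Follow $z'$ backwards from $\delta e^{\mu t}=\rho$ to $e^{-\mu t}=\rho$. Since $\hat\kappa\ne0$, we reach a point $z''$ within $O(\delta)$ of a compact part of the punctured $p_2$-axis. That axis consists of arcs of $\Gamma_+$ and $\Gamma_-$.

*Along $\Gamma_\pm$.* At the crossing point given by Lemma 2, choose a hypersurface that contains $\mathcal F$ locally and is transverse to the flow. For $z$ near the above part of $\Gamma_\pm$, let $t(z)>0$ be the backward time to this hypersurface. Set
$$
\Psi(z)=\Phi^{t(z)}R\,\Phi^{-t(z)}z=\Phi^{2t(z)}Rz .
$$
The hypersurface meets $\{H=0\}$ exactly in $\mathcal F$, so $\Psi$ is the identity on $H=0$. Hence $\Psi(z)=z+O(H(z))$, while $H\circ\Psi=-H$.

Our trajectory passes from $Rz''$ to $\Psi(z'')=z''+O(\delta^3)$. The values of $Q_1,P_1,P_2$ at $z''$ and $\Psi(z'')$ therefore differ by $O(\delta)$. The energies are $-E$ and $E$, so by (7) the value of $Q_2$ changes by $1/P_2+O(\delta)$. Thus $k$ changes by $1/\hat\kappa+o(1)$. A forward passage past $O_+$ returns the trajectory to $\Pi$ and gives (6). The two long passages account for the return time. ∎

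### 3.4. A horseshoe for the limit map

The map (6) keeps its form under affine changes of $k$, if $\kappa$ transforms as the conjugate momentum. Near $L_0$ use $x=1-k$. Near $L_1$ use the affine coordinate $x$ that vanishes on $L_1$ and has the same derivative with respect to $K$ there. By (S), $\chi$ is the identity for $x>0$. For $x<0$ it exchanges the two neighbourhoods, and it is analytic with $\chi(x)=x+O(x^2)$.

The function $\tau$ is a travel time past $S$. In analytic Morse coordinates with $K-K_0=y_1y_2$, the vector field is $\lambda(y)(y_1\partial_1-y_2\partial_2)$, where $\lambda(0)=\sqrt3\mu$. Integrating $dy_1/(\lambda y_1)$ term by term gives, on each side of each separatrix,
$$
U=-\gamma(x)\ln|x|+U_0(x),\qquad \gamma(0)=\frac{3\mu/2}{\sqrt3\mu}=\frac{\sqrt3}2, \tag{8}
$$
with $\gamma$ and $U_0$ analytic at $0$. The value $\gamma(0)$ does not depend on $\varepsilon$, which is why one argument covers all $\varepsilon>1$. Put
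$$
\nu=1-\frac{\sqrt3}2,\qquad\text{so that}\qquad \frac18<\nu<\frac17 .
$$

Let $\eta$ be the product of $x$ and its conjugate momentum. From (6) and (8), as $x\to0$,
$$
\hat\eta=\eta+\nu+o(1),\qquad \frac{\hat x}{x}=\frac{\eta+\nu}{\eta+\nu-1}+o(1), \tag{9}
$$
uniformly for $\eta$ in compact sets avoiding $1-\nu$.

**Reflection at an end of the lens.** Start near $L_0$ with $x_0>0$ and with $\eta$ in the nonempty interval
$$
\mathcal I=(-\nu,\,1-8\nu)\subset(-\tfrac15,-\tfrac1{20}).
$$
Then $\eta+j\nu\in(0,1)$ for $j=1,\dots,8$, so $x$ changes sign at each of the next eight steps. Four of these steps start with $x<0$ and exchange the neighbourhoods of $L_0$ and $L_1$. The eighth iterate is therefore back in the lens. For small $x_0$, uniformly on compact subsets of $\mathcal I$, it has $\eta_8\in[0.9,1.1]$ and
$$
\frac{x_8}{x_0}=M(\eta)+o(1),\qquad M(\eta)=\prod_{j=1}^8\frac{\eta+j\nu}{1-\eta-j\nu}. \tag{10}
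$$
The factor $M$ tends to $0$ at the left end of $\mathcal I$ and to $\infty$ at the right end.

Because of $\sigma$, the map $f$ commutes with $(k,\kappa)\mapsto(-k,-\kappa)$. So the same statements hold at $k=-1$, with $x=1+k$ and $\eta=x\kappa$.

**Crossing the lens.** Below, $\asymp$ means that a ratio lies between positive constants depending only on $\varepsilon$.

**Lemma 4.** *There is $C>1$ with the following property. Let $\xi>0$ be small, and let an orbit of $f$ start in the lens with $k_0=-1+\xi$ and $\xi\kappa_0\in[0.9,1.1]$. Then $k_n$ increases up to a first index $n_*$ with $k_{n_*}\ge1$, and*
$$
C^{-1}\xi^{-\nu}\le n_*\le C\xi^{-\nu}.
$$
*For $n<n_*$, put $\eta_n^+=-(1-k_n)\kappa_n$. Then:*

1. *If $\eta^+_n\ge-1$, then $n_*-n\le8$.*
2. *If $\eta^+_n\le-\frac1{20}$, then $1-k_n\ge\xi/C$, and $\kappa_je^{-U(k_j)}\asymp\xi^{-\nu}$ for all $j\le n$.*
3. *If $-1\le\eta^+_n\le-\frac1{20}$, then $1-k_n\le C\xi$.*

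*Proof.* Put $x=1-|k|$ and $J=\kappa e^{-U}$. By (8), $U'=O(1/x)$, $U''=O(1/x^2)$ and
$$
x\kappa\asymp Jx^\nu. \tag{11}
$$
In particular $J_0\asymp\xi^{-\nu}$. When $x\kappa$ exceeds a large constant $m_0$, one step changes $\ln J$ by
$$
\ln\Big(1+\frac{U'(k)}\kappa\Big)-U\Big(k+\frac1{\hat\kappa}\Big)+U(k)=O\big((x\kappa)^{-2}\big). \tag{12}
$$
Near either end of the lens we have the exact formulas
$$
\hat\eta=\eta+1+x\,dU/dx,\qquad \hat x/x=\hat\eta/(\hat\eta-1).
$$
Fix a small $x_*$ such that $\frac18\le\hat\eta-\eta\le\frac17$ for $0<x\le x_*$.

In the left zone $x\le x_*$, the quantity $\eta=x\kappa$ grows linearly and is at least $1.025$ after one step. So $x$ increases, and the orbit leaves the zone because $\prod\hat\eta/(\hat\eta-1)$ diverges. Boundedly many steps have $\eta\le m_0$, and they change $J$ by a bounded factor. For the remaining steps, the errors (12) have a bounded sum. Hence $J\asymp\xi^{-\nu}$ throughout the zone. By (11), the zone takes $O(\xi^{-\nu})$ steps.

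In the middle zone $x>x_*$, the steps have length $\asymp\xi^\nu$ as long as $J$ stays within a factor $2$ of its entry value. The errors (12) then sum to $O(\xi^{\nu})$, so $J$ does stay in that range. This zone takes $\asymp\xi^{-\nu}$ steps.

In the right zone, $\eta=\eta^+$ starts with $-\eta\asymp\xi^{-\nu}$ and increases by between $\frac18$ and $\frac17$ at each step. While $\hat\eta<0$, the coordinate $x$ decreases and stays positive. At the first step with $\hat\eta\ge0$ we get $\hat x\le0$. This gives the bound on $n_*$. It also gives statement 1, since $|\eta^+|$ is large in the other two zones.

Finally, the summation used in the left zone shows that $J\asymp\xi^{-\nu}$ as long as $\eta^+\le-\frac1{20}$. Statements 2 and 3 now follow from (11). ∎

**Proof of Theorem 1.** Take $C$ from Lemma 4 and choose $B$ with $B^\nu>2C^2$. Choose $\eta_a<\eta_b$ in $\mathcal I$ with $M(\eta_a)<1/(4CB)$ and $M(\eta_b)>4CB$. For a small $\ell>0$, consider the rectangle
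$$
\mathcal B=\{\ell/(2C)\le x\le2CB\ell,\quad \eta_a\le\eta\le\eta_b\}
$$
at the left end of the lens, and its mirror image $\mathcal B'$ at the right end. A *crossing* is a path in one of these rectangles that joins the sides $\eta=\eta_a$ and $\eta=\eta_b$. Since $\ell$ is small, there are integers $n_0,n_1$ with
$$
C(B\ell)^{-\nu}<n_0,\qquad n_0+8<n_1<C^{-1}\ell^{-\nu}-8 .
$$

Apply Lemma 4 to the eighth iterate of a point of $\mathcal B$, with $\xi=x_8$. For $i=0,1$, define
$$
D_i=\big\{\text{points of }\mathcal B:\ \ \ell\le\xi\le B\ell,\quad n_*>n_i,\quad -\tfrac15\le\eta^+_{n_i}\le-\tfrac1{20}\big\}.
$$
By statement 1, $D_0$ and $D_1$ are disjoint. By statement 2, the orbit segments with $n_*>n_i$ and $\eta^+_{n_i}\le-\frac1{20}$ stay in a compact subset of $\{|k|<1,\ \kappa>0\}$. This pair of conditions is therefore closed, and each $D_i$ is compact.

By (10), every crossing of $\mathcal B$ has a subpath on which $\xi$ runs from $\ell$ to $B\ell$ within $[\ell,B\ell]$. At its start $n_*>n_i+8$, so $\eta^+_{n_i}<-1$. At its end $n_*<n_i$. The condition $n_*>n_i$ is open, and $\eta^+_{n_i}$ is continuous where it holds. By the closedness just noted, $\eta^+_{n_i}$ must reach $-\frac1{20}$ before the condition fails.

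So the crossing has a subpath in $D_i$ whose image under $f^{8+n_i}$ runs from $\eta=-\frac15$ to $\eta=-\frac1{20}$. By statements 2 and 3, this image has $\ell/C\le x\le CB\ell$. It therefore contains a crossing of $\mathcal B'$, with a positive margin in both coordinates. The same holds with $\mathcal B$ and $\mathcal B'$ exchanged.

Now fix $\ell$. The construction involves finitely many iterates on compact subsets of the domain of $f$. By Lemma 3, the crossing property holds for $f_\delta$, with the same sets $D_i$, for all small $\delta$.

Taking nested subpaths, we can realize any sequence of the symbols $0,1$ by an orbit of $f_\delta$ that visits the corresponding sets $D_i$ and their mirror images alternately. These orbits stay in a compact set, and $D_0,D_1$ are a positive distance apart. Hence $f_\delta$ has a compact invariant set with entropy at least $\ln2/(8+n_1)$. The return time is $O(|\ln E|)$, which gives the entropy bound for $E>0$. The symmetry $\sigma$ gives it for $E<0$.

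The analytic function $H$ has finitely many critical values, so its small nonzero levels are closed three-manifolds without equilibria. A smooth flow with positive entropy on such a manifold has a hyperbolic periodic orbit with a transverse homoclinic orbit. This is Katok's theorem [12] in its version for flows [13].

An analytic integral of an analytic flow on a connected three-manifold with such an orbit is constant [14]. So if $F$ is an analytic integral on $\mathbb{CP}^2$, then $dF\wedge dH$ vanishes on a component of every small nonzero level. Its zero set has positive measure, and it vanishes identically. ∎

The trajectories constructed here approach the torus to within $O(|E|)$ and leave it in bursts of fixed size along $\Gamma_\pm$. By transversality, each horseshoe survives small changes of $\beta$ and of the frequencies.

## 4. Results for lattices of arbitrary length

**Theorem 2.** *Let $N\ge3$, $m=\lfloor N/2\rfloor$ and $\varepsilon>\frac12m(m+1)$. For every sufficiently small $e>0$ there is $\beta_0$ such that, for $|\beta|\ge\beta_0$, the flow of (2) has positive topological entropy on the level $H=e/\beta$, within distance $O(1/|\beta|)$ of $\mathcal T$.*

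The bound $\frac12m(m+1)$ equals $\varepsilon_c$ for odd $N$, and $(1+2/N)\varepsilon_c$ for even $N$.

### 4.1. Two loops on the torus

We work in the covering space $\mathbb R^{N-1}$, with unit vectors $\mathbf e_j$. We have $v=\nabla W$, where $W=-\sum(\varepsilon\cos\psi_i+b_i\psi_i)$, and $W$ decreases along (1). Put $\alpha_i=\arcsin(b_i/\varepsilon)$. The point $O=(\alpha_i)$ is a sink. Replacing $\alpha_j$ by $\pi-\alpha_j$ gives a saddle $S_j$ with a one-dimensional unstable manifold.

**Lemma 5.** *Let $j\in\{m,m+1\}$. One unstable branch of $S_j$ has all $v_i>0$ and tends to $O$. The other has all $v_i<0$ and tends to $O+2\pi\mathbf e_j$. On both, $|\psi_i|<\pi/2$ for $i\ne j$.*

*Proof.* With $v_0=v_N=0$,
$$
\dot v_i=\varepsilon\cos\psi_i\,(v_{i-1}-2v_i+v_{i+1}). \tag{13}
$$
The unstable eigenvector, with eigenvalue $\lambda>0$, satisfies $(2+\lambda/(\varepsilon\cos\alpha_i))v_i=v_{i-1}+v_{i+1}$ for $i\ne j$. By the discrete maximum principle all its components have the same strict sign. So near $S_j$ one branch has $v>0$ and the other has $v<0$. We use upper and lower signs for them, respectively.

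Let $t_i=i/j$ for $i\le j$, and $t_i=(N-i)/(N-j)$ for $i\ge j$. The quotient $(b_i-b_jt_i)/(1-t_i)$ equals $ij/2$ for $i<j$ and $(N-i)(N-j)/2$ for $i>j$. It lies in $(0,\frac12m(m+1)]$. Therefore
$$
(\varepsilon\mp b_j)t_i<\varepsilon\mp b_i\qquad(i\ne j). \tag{14}
$$

As long as $\pm v_j\ge0$ and $|\psi_i|\le\pi/2$ for $i\neq j$, the comparison principle for (13) gives
$$
0<\pm v_i\le(\varepsilon\mp b_j)t_i\qquad(i\ne j).
$$
By (14), none of these $\psi_i$ reaches $\pm\pi/2$. The coordinate $\psi_j$ cannot reach $\alpha_j$, respectively $\alpha_j+2\pi$, because there $\dot\psi_j=v_{j-1}+v_{j+1}$ points back. It cannot return to $\pi-\alpha_j$, because there $W\ge W(S_j)$.

Each branch is thus bounded and converges to an equilibrium with $W<W(S_j)$. The only one available is the stated sink. ∎

Let $\Lambda_j$ be the first branch traversed backwards, followed by the second. It runs from $O$ through $S_j$ to $O+2\pi\mathbf e_j$ and has finite length. For a sequence $w\in\{m,m+1\}^{\mathbb Z}$, concatenate translates of the curves $\Lambda_{w_k}$ into a curve $\Lambda_w$. Denote its successive saddles by $s_k$.

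### 4.2. A calibration

Put $P=\beta p$. By (3), as $|\beta|\to\infty$,
$$
\beta H\to\tfrac12(P-v)\cdot A(P-v)-\tfrac12v\cdot Av
$$
in $C^2$ on bounded sets of $P$. The shift $P\mapsto P-v$ is canonical. For fixed $e>0$ and large $|\beta|$, a component of $\{\beta H=e\}$ therefore bounds a strictly convex neighbourhood of $P-v=0$ in each fibre.

By the Maupertuis principle, the flow on this component is a time change of the geodesic flow of a Finsler metric $F$, the support function of these convex sets. As $|\beta|\to\infty$, $F$ tends to $\sqrt{(2e+v\cdot Av)(\dot\psi\cdot A^{-1}\dot\psi)}$. Given $\iota>0$, taking $e$ small and then $|\beta|$ large ensures
$$
F_0\le F\le F_0+\iota|\dot\psi|,\qquad F_0=\sqrt{(v\cdot Av)(\dot\psi\cdot A^{-1}\dot\psi)} . \tag{15}
$$

Let $\tilde v=(|v_1|,\dots,|v_{N-1}|)$. Since $v_i$ depends only on $\psi_i$, we have $\tilde v=\nabla u$ for a $C^1$ function $u$. The off-diagonal entries of $A$ are nonpositive, so $\tilde v\cdot A\tilde v\le v\cdot Av$. The Cauchy–Schwarz inequality now gives $du\le F_0$. Define the *excess* of a curve as $\int(F_0-du)\ge0$.

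Away from equilibria, a curve of zero excess follows the Lipschitz field $A\tilde v$ and satisfies $v_iv_{i+1}\ge0$ for all $i$. In fact more is true:

> **(Z)** At an interior point of a zero-excess curve, either $v=0$ or all $v_i$ have the same strict sign.

Otherwise some $v_i$ vanishes while a neighbour does not. Then $(A\tilde v)_i<0$, so $v_i$ changes sign along the curve while that neighbour keeps its sign. This contradicts the nonnegativity of their product.

### 4.3. Proof of Theorem 2

Let $Z_k$ be the hyperplane $\psi_{w_k}=\text{const}$ through $s_k$. By Lemma 5, $\Lambda_w$ meets it only at $s_k$ and crosses it there.

Call the closed $\rho$-neighbourhood of $\Lambda_w$ the *tube*. Choose $\rho$ so small that the tube meets $Z_k$ only inside a small ball about $s_k$, which contains no other equilibrium and meets no other $Z_l$. Require also that equilibria not on $\Lambda_w$ be farther than $4\rho$ from it. Up to translation there are finitely many local patterns, so $\rho$ and all constants below can be chosen independently of $w$.

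Take an $F$-shortest curve in the tube from $s_{-L}$ to $s_L$. Let $y_k$ be its first point on $Z_k$. These points occur in order, and we call the arcs between consecutive ones *blocks*.

*Step 1: small excess forces closeness.* For every $r>0$ there is $d(r)>0$ with the following property. If the excess from $y_{k-1}$ to $y_{k+2}$ is less than $d(r)$, then $|y_k-s_k|<r$, and the block from $y_k$ to $y_{k+1}$ lies within $r$ of $\Lambda_w$.

Suppose not. The metric $F_0$ degenerates only at isolated points, so it defines a length metric with the usual topology. The offending arcs have bounded $F_0$-length. After translation, the Arzelà–Ascoli theorem and lower semicontinuity of length give a limit curve of zero excess. Along it, $u$ increases strictly.

By (Z), the limits of $y_k$ and $y_{k+1}$ are $s_k$ and $s_{k+1}$, and the arc between them meets $Z_k$ and $Z_{k+1}$ only at its ends. Just after $s_k$ we therefore have $v<0$, and the curve follows $A\tilde v=-Av$. So it coincides with the second branch of Lemma 5 up to the sink. In the same way, it arrives at $s_{k+1}$ along the reversed first branch from that sink. The sink is visited only once, so the limit block lies in $\Lambda_w$. This is a contradiction.

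*Step 2: comparison.* The point $y_k$ can be joined to $s_k$ inside the tube by a path of length at most $C|y_k-s_k|$. Use a segment if $|y_k-s_k|\le\rho$, and otherwise go through the nearest point of $\Lambda_w$. The curve $\Lambda_w$ has zero excess. Minimality and (15) give
$$
\text{excess from }y_k\text{ to }y_l\ \le\ C\big(|y_k-s_k|+|y_l-s_l|+\iota(l-k)\big). \tag{16}
$$
The same comparison bounds the $F$-length of each block.

*Step 3: the constraint is inactive.* Choose $r$ with $2Cr<\frac12d(\rho/2)$. Then choose a large integer $n$, and finally $\iota$ much smaller than $1/n$.

By (16), the excess of $3n$ consecutive blocks is bounded independently of $n$. So one of their $n$ disjoint triples has excess below $d(r)$, and Step 1 gives an index there with $|y_k-s_k|<r$.

Every triple of blocks at least $3n+1$ blocks from the ends thus lies between two such indices, at most $6n+6$ apart. By (16), its excess is at most $2Cr+C\iota(6n+6)<d(\rho/2)$. By Step 1, the minimizer stays within $\rho/2$ of $\Lambda_w$ away from its ends, so it is a geodesic there.

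Letting $L\to\infty$, we obtain a complete geodesic within $\rho/2$ of $\Lambda_w$. It passes within $\rho/2$ of each $s_k$, with bounded lengths between successive passages.

*Step 4: entropy.* Take $2^l$ sequences that differ only in positions $1,\dots,l$, with a common point $s_0$. Their geodesics start within $\rho$ of each other. If two sequences first differ at position $k$, the saddle $s_k$ of one does not lie on the curve of the other. The lifted geodesics therefore reach distance $2\rho$ within length $O(l)$. For small $\rho$, their projections to the torus are then at the same distance.

So the geodesic flow has positive topological entropy. A time change on a compact level without equilibria preserves this property. The momenta $P=\beta p$ are bounded on this level, which gives the stated distance from $\mathcal T$. ∎

## 5. Conclusion

The conjecture of Kruglov and Kuznetsov holds over its whole range. For every $\varepsilon>1$, the three-oscillator lattice has horseshoes on all small nonzero energy levels and is not analytically integrable. These horseshoes avoid the symmetry surface $\mathcal F$, whose recurrent points are all periodic or stationary.

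With strong on-site nonlinearity, chaos outside the torus occurs in lattices of every length $N\ge3$. Our results leave open the case $N\ge4$ with $\beta=0$ and, for even $N$, the interval $\varepsilon_c<\varepsilon\le(1+2/N)\varepsilon_c$. They also do not decide whether the chaotic trajectories fill a set of positive volume.
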